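\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Proposition}{Proposition}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\epsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On the exact price of adversarial corruption for the estimation of a mean vector with unknown covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best constant in robust Gaussian mean estimation. An adversary replaces a fraction $\eps$ of $N$ i.i.d.\ $\cN(\mu,\Sigma)$ vectors of $\bR^d$, and the error is measured in the norm $\norm{\Sigma^{-1/2}\cdot}_2$. We prove that for every $d\geq2$ the minimax error is $\sqrt{8\pi/3}\,\eps+O(\eps^2+\sqrt{d/N})$, whether or not $\Sigma$ is known. The leading term is $2/\sqrt3$ times that of the univariate median. Thus the classical two-point lower bound cannot be attained in dimension two or more, and the factor $\sqrt{2d/(d+1)}$ given by Jung's theorem is not needed beyond the plane. The estimator is affine equivariant and minimizes an outlyingness function of Stahel-Donoho type. Its analysis combines an almost isometric property of robust scales with a sharp inequality for the $L_1$-radius of a family of Gaussian variables. The same ratio $2/\sqrt3$ holds for Student and Cauchy data. When outliers can only be added, we lower the factor $2$ paid by the known affine equivariant medians to $2/\sqrt3$.
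\end{abstract}

\section{Introduction}

How far from the mean of a Gaussian sample must an estimator be when a fraction $\eps$ of the data is corrupted? Two lines of work address this question. Classical robust statistics, starting with Huber \cite{Huber}, computes the maximum bias of estimators, constants included. The more recent non-asymptotic theory identifies the minimax rate $\eps+\sqrt{d/N}$ up to constant factors \cite{CGR}, and it now covers constrained means and values of $\eps$ close to the breakdown point \cite{PN}. As soon as $N\gg d/\eps^2$, the error is governed by the constant in front of $\eps$. This constant is the subject of the present work.

In dimension one the answer is classical. If $\eps N$ points are replaced, the median has asymptotic error $\Phi^{-1}(1/2+\eps)\sim\sqrt{2\pi}\,\eps$ in units of the standard deviation. Nothing better is possible, because two Gaussian laws at total variation distance $2\eps$ can be corrupted into the same law. This two-point argument gives the same lower bound in every dimension \cite{DonohoLiu,HS}.

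For $d\geq2$ the known upper bounds do not match it. Minimum distance estimators \cite{DonohoLiu,HS}, the Tukey median \cite{CT,ZJS} and the projection medians \cite{AY02,ZCY} all come within a factor of about $2$ of the two-point bound; see \cite{AR} for a recent account. A modified projection median attains the bound against point mass contaminations \cite{AY10}. Against arbitrary contaminations, the best factor we know of is due to Diakonikolas, Kamath, Kane, Li, Moitra and Stewart \cite{DKKLMS}. For $\Sigma=I_d$, they intersect the confidence slabs given by the medians of the one-dimensional projections and return the center of the smallest ball containing the intersection. By Jung's theorem \cite{Jung}, this loses a factor $\sqrt{2d/(d+1)}\leq\sqrt2$. Their result is stated for added outliers, and the same argument applies to replaced ones. The optimal constant for replaced outliers was therefore known to lie between
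\begin{equation}\label{eq:gap}
\sqrt{2\pi}\approx2.507\qquad\mbox{and}\qquad\sqrt{\frac{2d}{d+1}}\sqrt{2\pi}\leq 2\sqrt\pi\approx3.545 .
\end{equation}
For the larger class of all distributions with bounded covariance, Gupta, Hopkins and Price \cite{GHP} showed that Jung's factor is necessary. To our knowledge the Gaussian case has remained open, even for known $\Sigma$.

Our starting point is the analysis by Depersin and Lecu\'e \cite{DL} of the Stahel-Donoho outlyingness (SDO) \cite{Stahel,Donoho},
\begin{equation}\label{eq:SDO}
SDO(z)=\sup_{v\neq0}\frac{|\inr{z,v}-\Med(\inr{X_i,v})|}{MAD(v)},\qquad MAD(v)=\Med\big(|\inr{X_i,v}-\Med(\inr{X_j,v})|\big).
\end{equation}
They control the medians and quartiles of all projections at once by a Vapnik-Chervonenkis (VC) argument. They deduce that $MAD$ is almost isometric to a multiple of $v\mapsto\norm{\Sigma^{1/2}v}_2$. The minimizer of \eqref{eq:SDO} therefore behaves as if $\Sigma$ were known, with no dependence on the dimension and no use of moments. Its corruption term is $2\sqrt{2\pi}\,\eps$ to first order.\footnote{This is the value given by Theorem~5 of \cite{DL}. The bound displayed in their Theorem~1 omits the factor $\sqrt{2\pi}$, the inverse of the slope of $\Phi$ at $0$.} We keep this scheme: a self-normalized outlyingness, a VC bound, and an almost isometry. We enlarge the VC class from half-spaces to sets cut out by a bounded number of hyperplanes, and this is enough to close the gap \eqref{eq:gap} in the following model.

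\begin{Assumption}[Adversarial contamination and Gaussian inliers]\label{ass:replace}
The vectors $\tilde X_1,\ldots,\tilde X_N$ are i.i.d.\ $\cN(\mu,\Sigma)$ in $\bR^d$, with $\Sigma$ invertible. An adversary inspects them and replaces at most $\eps N$ of them by arbitrary points. Only the resulting dataset $X_1,\ldots,X_N$ is observed.
\end{Assumption}

We show that in every dimension $d\geq2$ the optimal constant is
\[
\kappa=\frac2{\sqrt3}\sqrt{2\pi}=\sqrt{\frac{8\pi}3}\approx2.894 .
\]
The whole cost of the dimension is already paid in the plane, by three Gaussian laws centered at the vertices of an equilateral triangle. Not knowing $\Sigma$ costs nothing to first order.

Section~\ref{sec:gauss} defines the estimator and states the matching upper and lower bounds. Section~\ref{sec:heavy} extends them to heavy-tailed elliptical data. Section~\ref{sec:radius} presents the geometric inequality behind the constant. Section~\ref{sec:conclusion} lists some open questions, and Section~\ref{sec:proofs} contains all the proofs.

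\paragraph{Notations.} We write $\norm{\cdot}_2$ for the Euclidean norm, $\norm{\cdot}_{op}$ for the operator norm and $P_N$ for the empirical measure of $X_1,\ldots,X_N$. The standard Gaussian density and cdf on $\bR$ are $\varphi$ and $\Phi$. Throughout, $G$ is a standard Gaussian vector in $\bR^d$ and $t_u=\inr{u,G}$. For a real random variable $Y$ we set $\norm{Y}_*=\sqrt{\pi/2}\,\bE|Y|$, so that $\norm{t_u}_*=\norm{u}_2$. The letters $c,C$ denote positive constants that may change from line to line. We fix $k_0=4\cdot10^8$.

\section{The Gaussian case}\label{sec:gauss}

Let $\cA$ be the class of subsets of $\bR^d$ for which membership is determined by the signs of at most $k_0^2$ affine functions. It contains the half-spaces and is stable under complements and affine bijections. Let $P_{m,S}=\cN(m,S)$. Given $\eps_1,\eps_2\geq0$, we call a pair $(m,S)$, with $S$ positive definite, \emph{admissible} if
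\begin{equation}\label{eq:admissible}
P_N(A)\geq(1-\eps_1)P_{m,S}(A)-\eps_2\qquad\mbox{for all }A\in\cA .
\end{equation}
Fitting a model on a VC class of sets in this way goes back to Yatracos \cite{Yatracos}. Let $\cF$ be the set of admissible pairs. We define the outlyingness of a point $z$ by
\begin{equation}\label{eq:out}
O(z)=\sup_{v\neq0}\ \sup_{(m,S)\in\cF}\frac{|\inr{z,v}-\inr{m,v}|}{\norm{S^{1/2}v}_2}=\sup_{(m,S)\in\cF}\norm{S^{-1/2}(z-m)}_2 .
\end{equation}
Compared with \eqref{eq:SDO}, the median and the MAD of a projection are replaced by its least favorable admissible location and scale. The estimator $\hat\mu(\eps_1,\eps_2)$ is the minimizer of $O$. If $\cF$ is empty or $O$ does not have a unique minimizer, we take the empirical mean instead. This estimator is affine equivariant.

For a confidence level $1-\delta$ we set
\[
\Delta=C_0\sqrt{\frac{d+\log(1/\delta)}N},
\]
where $C_0$ is the absolute constant of \eqref{eq:VC} below.

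\begin{Theorem}\label{thm:upper}
One can find absolute constants $c,C$ with the following property. Under Assumption~\ref{ass:replace}, if $\eps+\Delta\leq c$, then with probability at least $1-\delta$ the estimator $\hat\mu=\hat\mu(0,\eps+\Delta)$ satisfies
\[
\norm{\Sigma^{-1/2}(\hat\mu-\mu)}_2\leq\sqrt{\frac{8\pi}3}\,\eps+C\left(\eps^2+\sqrt{\frac{d+\log(1/\delta)}N}\right).
\]
\end{Theorem}

The leading term cannot be improved, even by an estimator that knows $\Sigma$.

\begin{Theorem}\label{thm:lower}
Let $d\geq2$ and $\Sigma=I_d$. For every estimator $\tilde\mu$ there are a mean $\mu$ and a (randomized) adversary as in Assumption~\ref{ass:replace} such that, with probability at least $0.3$,
\[
\norm{\tilde\mu-\mu}_2\geq\sqrt{\frac{8\pi}3}\,\eps-C\left(\eps^2+\frac1{\sqrt N}\right),
\]
where $C$ is an absolute constant.
\end{Theorem}

Fix $\delta\leq1/4$. The two theorems show that the minimax error divided by $\eps$ tends to $\kappa$ when $\eps\to0$ and $N\eps^2/d\to\infty$, uniformly in $d\geq2$. Theorem~\ref{thm:lower} improves the lower bound in \eqref{eq:gap} for all $d\geq2$. Theorem~\ref{thm:upper} improves the upper bound for all $d\geq3$ and removes the need to know $\Sigma$. These are results on the leading constant: the values of $C_0$, $C$ and $1/c$ given by our proof of Theorem~\ref{thm:upper} are very large.

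The unknown covariance is handled by the next property. It is the counterpart for $\cF$ of the almost isometry of $MAD$ in \cite[Proposition~1]{DL}, and it is proved by the same quartile argument.

\begin{Proposition}\label{prop:iso}
Let $\alpha=\eps_1+\eps_2\leq c$ and suppose that $(\mu,\Sigma)$ is admissible. Then every $(m,S)\in\cF$ satisfies $\norm{\Sigma^{-1/2}(m-\mu)}_2\leq C\alpha$ and, for all $v\in\bR^d$,
\[
(1-C\alpha)\norm{\Sigma^{1/2}v}_2\leq\norm{S^{1/2}v}_2\leq(1+C\alpha)\norm{\Sigma^{1/2}v}_2 .
\]
\end{Proposition}

A relative error of order $\alpha$ on the scale could affect the leading constant. It does not, because the tests we use are odd functions, whereas a change of covariance is an even perturbation of the density.

The same construction applies to the weaker contamination model of \cite{DKKLMS}, which is the sample version of Huber's model.

\begin{Assumption}[Added outliers]\label{ass:add}
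A fixed number $n\geq(1-\eps)N$ of i.i.d.\ $\cN(\mu,\Sigma)$ vectors is drawn, with $\Sigma$ invertible. An adversary inspects them, adds $N-n$ arbitrary points and reorders the data.
\end{Assumption}

\begin{Theorem}\label{thm:add}
Under Assumption~\ref{ass:add}, if $\eps+\Delta\leq c$, then with probability at least $1-\delta$ the estimator $\hat\mu=\hat\mu(\eps,\Delta)$ satisfies
\[
\norm{\Sigma^{-1/2}(\hat\mu-\mu)}_2\leq\sqrt{\frac{2\pi}3}\,\eps+C(\eps^2+\Delta),
\]
where $c,C$ are absolute constants.
\end{Theorem}

The constant $\sqrt{2\pi/3}\approx1.447$ should be compared with $\sqrt{2\pi}\approx2.507$ for the affine equivariant medians of \cite{CT,AY02,ZCY}, and with $\sqrt\pi\approx1.772$ in \cite{DKKLMS} for known $\Sigma$. We do not claim that it is optimal. The two-point bound in this model is $\sqrt{\pi/2}\approx1.253$.

\section{The heavy-tailed case}\label{sec:heavy}

Our tests are invariant under dilations, so the tails of the data play no role.

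\begin{Assumption}[Elliptical inliers]\label{ass:heavy}
The inliers are distributed as $\mu+W\Sigma^{1/2}G$. The positive random variable $W$ is independent of $G$, its law is known, and $\bE W^{-1}=1$ and $\bE W^{-2}<\infty$.
\end{Assumption}

The condition $\bE W^{-1}=1$ only fixes the scale of $\Sigma$. It gives the one-dimensional marginals of $WG$ the density $1/\sqrt{2\pi}$ at zero, so that the univariate median again has error $\sim\sqrt{2\pi}\,\eps$. All multivariate Student laws are covered, including the Cauchy law, for which $\mu$ is a location parameter and no mean exists. In \eqref{eq:admissible} we now take for $P_{m,S}$ the law of $m+WS^{1/2}G$.

\begin{Theorem}\label{thm:heavy}
Theorems~\ref{thm:upper}, \ref{thm:lower} and \ref{thm:add} and Proposition~\ref{prop:iso} remain true for inliers satisfying Assumption~\ref{ass:heavy}. The leading constants are unchanged, and $c,C$ depend only on the law of $W$.
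\end{Theorem}

\section{Study of the $L_1$-radius of a Gaussian family}\label{sec:radius}

For small $R$, the density of $\cN(Ru,I_d)$ with respect to $\cN(0,I_d)$ is close to $1+Rt_u$. Several such laws can be corrupted into a common one when the variables $t_u$ lie in a small ball of $L_1$. The center of this ball need not be a linear function of $G$. This leads us to define, for a finite set $U\subset\bR^d$,
\[
\rad(U)=\max_\lambda\ \Big\|\min_{s\in\bR}\sum_{u\in U}\lambda_u|t_u-s|\Big\|_* ,
\]
where $\lambda$ ranges over the probability vectors on $U$. Clearly $\rad(U)\leq\max_{u\in U}\norm{t_u-h}_*$ for every random variable $h$. In fact $\rad(U)$ is the infimum of the right-hand side, by Step~1 of Section~\ref{sub:away}.

The two-point bound is the inequality $\rad(U)\geq\mathrm{diam}(U)/2$. Combined with Jung's theorem, it gives $\rad(U)\geq1/\sqrt2$ for a set of circumradius one. The sharp bound is the following.

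\begin{Proposition}\label{prop:main}
Let $U$ be a finite set of unit vectors with $0\in\conv U$. Then $U$ has a subset $U'$ with at most $k_0$ points such that $\rad(U')\geq\sqrt3/2$.
\end{Proposition}

Equality holds for the vertices of an equilateral triangle: if $h$ is the median of the three variables $t_u$, then $\norm{t_u-h}_*=\sqrt3/2$ for each vertex. The bound on the size of $U'$ is what keeps the stochastic term of order $\sqrt{d/N}$.

Only sets of diameter less than $\sqrt3$ require an argument. For these we distinguish two situations.

\paragraph{Near the triangle.} If $U$ contains an almost equilateral triangle of side almost $\sqrt3$, one more point compensates for the missing length.

\begin{Proposition}\label{prop:near}
Let $U$ be a finite set of unit vectors with $0\in\conv U$ and $\inr{u,u'}>-1/2$ for all $u,u'\in U$. Suppose that some $u_1,u_2,u_3\in U$ satisfy
\begin{equation}\label{eq:triple}
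\inr{u_1,u_2}+\inr{u_1,u_3}+\inr{u_2,u_3}\leq-4/3 .
\end{equation}
Then $U$ has a subset $U'$ with at most four points such that $\rad(U')\geq\sqrt3/2$.
\end{Proposition}

\paragraph{Away from the triangle.} In the other situation we use the regularity of the center. It can be chosen with its gradient in $\conv U$. The absence of a triangle then limits its slope in the direction of the midpoint of two points of $U$.

\begin{Proposition}\label{prop:away}
Let $U$ be a finite set of unit vectors with $\inr{u,u'}>-1/2$ for all $u,u'\in U$. Suppose that no triple of $U$ satisfies \eqref{eq:triple} and that $\conv U$ contains a point of norm at most $k_0^{-1/2}$. Then $\rad(U)\geq\sqrt3/2$.
\end{Proposition}

\section{Conclusion}\label{sec:conclusion}

The price of adversarial corruption for a Gaussian or Student location parameter is exactly $2/\sqrt3$ times its univariate value, to first order in $\eps$. This holds in every dimension $d\geq2$, with known or unknown scatter matrix, and it is attained by an affine equivariant estimator.

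Several questions remain. a) We identify the slope of the minimax error at $\eps=0$, not the whole curve. b) For added outliers and unknown $\Sigma$, the optimal constant lies between $\sqrt{\pi/2}$ and $\sqrt{2\pi/3}$, and we do not know its value. c) Our estimator uses $\eps$, and it would be useful to reach $\kappa$ adaptively and with a moderate value of $k_0$. d) We have not considered computation. Under Assumption~\ref{ass:replace}, the statistical query lower bound of \cite{DKS} suggests that polynomial time algorithms cannot even reach an error $O(\eps)$.

\section{Proofs}\label{sec:proofs}

We first bound the VC dimension of $\cA$. Let $K=k_0^2$. By Sauer's lemma, $\cA$ has at most $2^{3^K}(en/(d+1))^{2K(d+1)}$ traces on $n\geq d+1$ points, so its VC dimension is at most $Cd$. The VC inequality \cite{BLM} then provides an absolute constant $C_0$ with the following property. If $Q_n$ is the empirical measure of $n\geq N/2$ i.i.d.\ vectors with law $Q$, then with probability at least $1-\delta$,
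\begin{equation}\label{eq:VC}
\sup_{A\in\cA}\big(Q(A)-Q_n(A)\big)\leq C_0\sqrt{\frac{d+\log(1/\delta)}N}=\Delta .
\end{equation}
We also use two standard Gaussian identities. First, $\bE[Gh(G)]=\bE\nabla h(G)$ for Lipschitz $h$. Second, $\bE[\sign(t_a)t_b]=\sqrt{2/\pi}\,\inr{a,b}/\norm{a}_2$ for $a\neq0$.

\subsection{Proof of Proposition~\ref{prop:near}: four points near a triangle}

Choose $u_1,u_2,u_3\in U$ minimizing the left-hand side of \eqref{eq:triple}. Since $0\in\conv U$, there is $u_4\in U$ with $\inr{u_4,u_1+u_2+u_3}\leq0$. For distinct $i,j\leq3$ set
\[
a_{ij}=\inr{u_i,u_j}+\tfrac12,\qquad b_i=\inr{u_i,u_4}+\tfrac12,\qquad\ell_{ij}=\norm{u_i-u_j}_2=\sqrt{3-2a_{ij}} .
\]
The $a_{ij}$ and $b_i$ are positive. Moreover $a:=a_{12}+a_{13}+a_{23}\leq1/6$ and $b_1+b_2+b_3\leq3/2$. Number the points so that $b_3$ is the largest $b_i$, and put $\beta=3/2-b_3=\norm{u_3-u_4}_2^2/2$. Comparing our triple with $(u_1,u_2,u_4)$ gives
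\begin{equation}\label{eq:beta}
0<a_{13}+a_{23}\leq b_1+b_2\leq\beta .
\end{equation}

Write $t_i=t_{u_i}$ and let $h_0$ be the median of $t_1,t_2,t_3$. For every $s\in\bR$,
\[
\sum_{i=1}^4|t_i-s|\geq\frac12\sum_{i<j\leq3}|t_i-t_j|+|h_0-s|+|t_4-s|\geq\frac12\sum_{i<j\leq3}|t_i-t_j|+|t_4-h_0| .
\]
We use equal weights on the four points. It is then enough to prove
\begin{equation}\label{eq:goal}
p+f\geq2\sqrt3,\qquad\mbox{where } p=\tfrac12(\ell_{12}+\ell_{13}+\ell_{23})\mbox{ and } f=\norm{t_4-h_0}_* .
\end{equation}

\paragraph{The shape of the triangle.} Let $A_i$ be the angle of the triangle at $u_i$. If $\{i,j,k\}=\{1,2,3\}$, then
\[
\cos A_i\geq1-\frac{3}{\ell_{ij}^2+\ell_{ik}^2}\geq\frac8{17}.
\]
The event $\{h_0=t_i\}$ occurs when $t_i-t_j$ and $t_i-t_k$ have opposite signs, so its probability is $\omega_i=A_i/\pi$. Since $\arccos(8/17)<0.345\pi$ and $\sum\omega_i=1$, we get
\begin{equation}\label{eq:omega}
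0.31\leq\omega_i\leq0.345 .
\end{equation}
The triangle is acute, so the foot of each altitude is within $\sqrt3/2$ of a vertex. Each squared altitude is therefore at least $8/3-3/4=23/12$. Hence the width of the triangle in every direction of its plane is at least $\sqrt{23/12}$.

Let $E$ be the plane spanned by the differences $u_i-u_j$, $i,j\leq3$. Let $\bar u_4$ be the projection of $u_4$ on the affine plane of the triangle, and let $w=\norm{u_4-\bar u_4}_2$. Put $Z=u_3-u_4$ and $z_i=\inr{Z,u_i}$. Then $z_3=\beta$, and $z_i=a_{i3}-b_i$ for $i=1,2$. By \eqref{eq:beta} and $b_i\leq b_3$,
\[
0\leq z_3-z_i\leq\beta+b_i\leq\min(2\beta,3/2).
\]
The projection of $Z$ on $E$ thus has squared norm at most $\frac{12}{23}\min(2\beta,3/2)^2$, and
\[
w^2\geq2\beta-\tfrac{12}{23}\min(2\beta,3/2)^2 .
\]
On $[0,3/4]$ the right-hand side is concave and at least $2\beta-2.1\beta^2$. Beyond $3/4$ it is increasing. Consequently,
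\begin{equation}\label{eq:w}
w^2\geq1.79\,\beta\quad\mbox{if }\beta\leq0.1,\qquad\qquad w\geq0.42\quad\mbox{if }\beta\geq0.1 .
\end{equation}

Finally, write $t_4-h_0=\xi_0+wg$, where $\xi_0=\inr{\bar u_4,G}-h_0$ and $g=\inr{u_4-\bar u_4,G}/w$. The variable $\xi_0$ is a positively homogeneous function of the projection $G_E$ of $G$ on $E$. The variable $g$ is standard Gaussian and independent of $G_E$.

\paragraph{First case: $\beta\leq0.1$.} Let $\psi=\frac12(\sign(t_3-t_1)+\sign(t_3-t_2))$. Almost surely $\psi=\sign(t_3-h_0)$, with the convention $\sign0=0$. Integrating $t_4-h_0$ against $\psi+\mathbf 1_{\{h_0=t_3\}}\sign(g)$, which is bounded by one, we obtain
\[
f\geq\norm{t_3-h_0}_*-\sum_{i=1,2}\frac{z_3-z_i}{2\ell_{i3}}+\omega_3w .
\]
We have $2|t_3-h_0|=|t_3-t_1|+|t_3-t_2|-|t_1-t_2|$, so that $p+\norm{t_3-h_0}_*=\ell_{13}+\ell_{23}$. We also have $\ell_{i3}\geq\sqrt3-a_{i3}/\ell_{i3}$ and $\ell_{i3}^2\geq3-2\beta\geq2.8$. With \eqref{eq:beta}, \eqref{eq:omega} and \eqref{eq:w}, this gives
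\[
p+f\geq2\sqrt3-\sum_{i=1,2}\frac{\beta+b_i+a_{i3}}{2\ell_{i3}}+\omega_3w\geq2\sqrt3-1.2\,\beta+0.31\sqrt{1.79\,\beta}.
\]
For $\beta\leq0.1$ the last term is at least $1.3\,\beta$, and \eqref{eq:goal} follows.

\paragraph{Second case: $\beta\geq0.1$.} Let $v_0=\bE[Gh_0]=\sum_{i\leq3}\omega_iu_i$ and $x=\bE[G\xi_0]=\bar u_4-v_0\in E$. By \eqref{eq:omega},
\[
\inr{u_4,v_0}=\sum_i\omega_ib_i-\tfrac12\leq0.0175,\qquad\norm{v_0}_2^2=1-\sum_{i<j}\omega_i\omega_j(3-2a_{ij})\geq0.19\,a .
\]
In the second bound we used $3\sum_{i<j}\omega_i\omega_j\leq1$. Hence
\begin{equation}\label{eq:D}
w^2+\norm{x}_2^2=\norm{u_4-v_0}_2^2\geq D^2,\qquad\mbox{where }D=\sqrt{0.965+0.19\,a}\leq1 .
\end{equation}

Let $(r,\theta)$ be polar coordinates of $G_E$, with $\theta$ measured from the direction of $x$. Since $\xi_0/r$ depends only on $\theta$, which is independent of $r$,
\[
\bE[\xi_0\cos\theta]=\frac{\bE r}{\bE r^2}\,\bE[\xi_0\,r\cos\theta]=\sqrt{\frac2\pi}\,\frac\pi4\norm{x}_2 .
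\]
Fix $\gamma\in[0,1]$ and define $k=k(\theta)$ by $2\Phi(k)-1=\gamma\cos\theta$. Conditionally on $G_E$, the variable $\sign(g+k)$ has mean $\gamma\cos\theta$, and $g\sign(g+k)$ has mean $\sqrt{2/\pi}\,e^{-k^2/2}$. The square $[-|k|,|k|]^2$ contains the disc of radius $|k|$. Comparing their Gaussian measures gives $e^{-k^2/2}\geq1-\gamma^2\cos^2\theta$. Integrating $\xi_0+wg$ against $\sign(g+k)$, we get
\begin{equation}\label{eq:far}
f\geq w\Big(1-\frac{\gamma^2}2\Big)+\frac\pi4\gamma\norm{x}_2\qquad\mbox{for all }\gamma\in[0,1].
\end{equation}

We claim that $f\geq0.92\,D$. If $w\geq D$, take $\gamma=0$. Otherwise $s=w/D\in[0.42,1)$, and $\norm{x}_2\geq D\sqrt{1-s^2}$ by \eqref{eq:D}.
\begin{itemize}
\item If $s\leq0.62$, take $\gamma=1$. The concave function $s/2+\frac\pi4\sqrt{1-s^2}$ exceeds $0.922$ at $s=0.42$ and at $s=0.62$.
\item If $s\geq0.62$, take $\gamma=\pi\sqrt{1-s^2}/(4s)\leq1$. With $q=\pi^2/32$, \eqref{eq:far} gives $f/D\geq(1-q)s+q/s\geq2\sqrt{q(1-q)}>0.923$.
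\end{itemize}
This proves the claim.

Next, $\sqrt3-\ell_{ij}=2a_{ij}/(\sqrt3+\ell_{ij})\leq0.6\,a_{ij}$, so $p\geq3\sqrt3/2-0.3\,a$. It remains to check that
\[
0.92\sqrt{0.965+0.19\,a}\geq\frac{\sqrt3}2+0.3\,a\qquad\mbox{for }0\leq a\leq1/6 .
\]
By concavity only the endpoints matter. At $a=0$ the left side exceeds $0.903$ and the right side is below $0.867$. At $a=1/6$ the left side exceeds $0.918$ and the right side is below $0.917$. This proves \eqref{eq:goal}. \qed

\subsection{Proof of Proposition~\ref{prop:away}: a bound on the slope of the center}\label{sub:away}

Suppose that $\rad(U)<\sqrt3/2$, and put $\zeta=k_0^{-1/2}=5\cdot10^{-5}$.

\paragraph{Step 1: a regular center.} We construct a smooth function $h=h(G)$ such that
\begin{equation}\label{eq:center}
\nabla h\in\conv U\mbox{ everywhere},\qquad\norm{t_u-h}_*\leq\sqrt3/2\quad\mbox{for all }u\in U .
\end{equation}
Let $\phi(s)=\sqrt{s^2+\eta^2}$ with $\eta>0$. For a probability vector $\lambda$, let $h_\lambda$ be the unique minimizer of $s\mapsto\sum_u\lambda_u\phi(t_u-s)$. It lies between $\min_ut_u$ and $\max_ut_u$ and is continuous in $\lambda$. By the implicit function theorem it is smooth in $G$, with
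\[
\nabla h_\lambda=\frac{\sum_u\lambda_u\phi''(t_u-h_\lambda)\,u}{\sum_u\lambda_u\phi''(t_u-h_\lambda)}\in\conv U .
\]
Let $\lambda$ maximize the continuous function $J(\lambda)=\bE\sum_u\lambda_u\phi(t_u-h_\lambda)$. Fix $u\in U$. For $s\in(0,1)$, let $\lambda^s$ be the mixture of $\lambda$ and the point mass at $u$, with weights $1-s$ and $s$. Then
\[
J(\lambda)\geq J(\lambda^s)\geq(1-s)J(\lambda)+s\,\bE\phi(t_u-h_{\lambda^s}).
\]
Thus $\bE\phi(t_u-h_{\lambda^s})\leq J(\lambda)$. Letting $s\to0$ yields
\[
\bE|t_u-h_\lambda|\leq J(\lambda)\leq\sqrt{2/\pi}\,\rad(U)+\eta .
\]
For small $\eta$, the function $h=h_\lambda$ satisfies \eqref{eq:center}.

\paragraph{Step 2: choice of a pair.} Let $v=\bE[Gh]=\bE\nabla h$, so that $\norm{v}_2\leq1$. By assumption, for every vector $b$ some $u\in U$ satisfies $\inr{u,b}\leq\zeta\norm{b}_2$.

Let $u$ minimize $\inr{u,v}$ over $U$, and put $\gamma=6\zeta-\inr{u,v}\in[5\zeta,2]$. Choose $u'\in U$ with $\inr{u',v+2\gamma u}\leq5\zeta$, and let $\rho=\inr{u,u'}$. Since $\inr{u',v}\geq\inr{u,v}$, we have $2\gamma\rho\leq5\zeta-\inr{u,v}\leq\gamma$. Hence $\rho\in(-1/2,1/2]$. Moreover,
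\begin{equation}\label{eq:pair}
\inr{u+u',v}\leq\inr{u,v}+5\zeta-2\gamma\rho\leq\inr{u,v}+5\zeta+\gamma=11\zeta .
\end{equation}

Let $y=\norm{u-u'}_2/2\in[1/2,\sqrt3/2)$ and $\sigma=\norm{u+u'}_2/2=\sqrt{1-y^2}>1/2$. Put $e=(u+u')/(2\sigma)$. The variables $g=\inr{e,G}$ and $g'=\inr{u-u',G}/(2y)$ are independent standard Gaussians. We have $t_u=\sigma g+yg'$ and $t_{u'}=\sigma g-yg'$. Set
\[
\xi=\sigma g-h,\qquad Y=y|g'| .
\]
We record three properties of $\xi$. First, by \eqref{eq:pair},
\begin{equation}\label{eq:P1}
\bE[g\xi]=\sigma-\inr{e,v}\geq\sigma-11\zeta .
\end{equation}
Second, $|t_u-h|+|t_{u'}-h|=2Y+2(|\xi|-Y)_+$, so \eqref{eq:center} gives
\begin{equation}\label{eq:P2}
\bE(|\xi|-Y)_+\leq\sqrt{2/\pi}\,\big(\sqrt3/2-y\big).
\end{equation}
Third, every $u''\in U$ satisfies $-\inr{u+u',u''}\leq\min(1,4/3+\rho)$, and $\rho=2\sigma^2-1$. Since $\nabla h\in\conv U$, the derivative of $\xi$ in the direction $e$ satisfies
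\begin{equation}\label{eq:P3}
\partial_e\xi\leq\min\Big(\sigma+\frac1{2\sigma},\ 2\sigma+\frac1{6\sigma}\Big)\leq B,\qquad\mbox{with }
B=\begin{cases}1.45&\mbox{in all cases},\\1.4&\mbox{if }y\geq0.84 .\end{cases}
\end{equation}
Indeed, the first expression in the minimum is at most $5/(2\sqrt3)<1.45$ on $[1/\sqrt3,\sqrt3/2]$. The second is increasing on $[1/2,1/\sqrt3]$, with value $5/(2\sqrt3)$ at the right endpoint. It is below $1.4$ for $\sigma\leq0.543$.

\paragraph{Step 3: an upper bound on $\bE[g\xi]$.} Condition on the projection of $G$ on $e^\perp$, so that $Y$ is fixed and $\xi$ is a function of $g$. Write $\xi=\bar\xi+\xi_+-\xi_-$, where $\bar\xi$ is $\xi$ clipped to $[-Y,Y]$ and $\xi_\pm=(\pm\xi-Y)_+$. By \eqref{eq:P3}, the functions $\bar\xi(g)$, $\xi_+(g)$ and $\xi_-(-g)$ all have slopes at most $B$.

For $s>0$ we have $\bar\xi(s)-\bar\xi(-s)\leq2\min(Bs,Y)$. Removing the conditioning and integrating by parts,
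\[
\bE[g\bar\xi]\leq\bE\big[|g|\min(B|g|,Y)\big]=B\,\bP(B|g|<Y)=\frac{2B}\pi\arctan\frac yB .
\]

For $x>0$ define
\[
L(x)=\bE[g\mid g>x]=\frac{\varphi(x)}{1-\Phi(x)},\qquad V(x)=\bE\big[(g-L(x))^2\mathbf 1_{g>x}\big]=(1-\Phi(x))\big(1+xL(x)-L(x)^2\big).
\]
Let $\chi\geq0$ be a Lipschitz function with slopes at most $B$, and write $L=L(x)$. Since $L>x$ and $\bE[(g-L)\mathbf 1_{g>x}]=0$,
\[
\bE[(g-L)\chi(g)]\leq\bE[(g-L)\chi(g)\mathbf 1_{g>x}]=\bE\big[(g-L)(\chi(g)-\chi(L))\mathbf 1_{g>x}\big]\leq BV(x).
\]
We apply this to $\xi_+(g)$ and to $\xi_-(-g)$, remove the conditioning and add the three bounds:
\[
\bE[g\xi]\leq\frac{2B}\pi\arctan\frac yB+L(x)\,\bE(|\xi|-Y)_++2BV(x).
\]
Together with \eqref{eq:P1} and \eqref{eq:P2}, this shows that for every $x>0$,
\begin{equation}\label{eq:F}
F(y):=\sqrt{1-y^2}-\frac{2B}\pi\arctan\frac yB-\sqrt{\frac2\pi}L(x)\Big(\frac{\sqrt3}2-y\Big)-2BV(x)\leq11\zeta=0.00055 .
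\end{equation}

\paragraph{Step 4: contradiction.} For fixed $x$ and $B\geq1.4$, the function $F$ is concave on $[0,\sqrt3/2]$, because $F''(y)\leq-1+4y/(\pi B^2)<0$. On any interval it is therefore bounded below by the smaller of its two endpoint values. The following table covers all possible $y$, and its last two columns are lower bounds.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
range of $y$&$B$&$x$&$\sqrt{2/\pi}\,L(x)\leq$&$V(x)\leq$&$F$ at left end&$F$ at right end\\ \hline
$[0.5,\,0.7]$&$1.45$&$1$&$1.217$&$0.03160$&$0.022$&$0.005$\\
$[0.7,\,0.8]$&$1.45$&$1.5$&$1.547$&$0.01000$&$0.013$&$0.003$\\
$[0.8,\,0.84]$&$1.45$&$2$&$1.894$&$0.00261$&$0.0019$&$0.0009$\\
$[0.84,\,\sqrt3/2]$&$1.4$&$2.25$&$2.072$&$0.00124$&$0.003$&$0.002$
\end{tabular}
\end{center}
To reproduce it, note that the first two terms of $F$ add up to $0.55950$, $0.29897$, $0.13461$ and $0.05790$ for $B=1.45$ and $y=0.5$, $0.7$, $0.8$ and $0.84$. They add up to $0.06093$ and $0.00626$ for $B=1.4$ and $y=0.84$ and $\sqrt3/2$. These values are accurate to $2\cdot10^{-5}$. In every case $F(y)\geq0.0009$, which contradicts \eqref{eq:F}. \qed

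\subsection{Proof of Proposition~\ref{prop:main}}

If two points of $U$ have inner product at most $-1/2$, equal weights on them give $\rad(\{u,u'\})\geq\norm{u-u'}_2/2\geq\sqrt3/2$. Otherwise, if some triple satisfies \eqref{eq:triple}, we apply Proposition~\ref{prop:near}.

In the remaining case we use Maurey's empirical method \cite{Pisier}. Draw $k_0$ independent points from a centered probability distribution on $U$. Their average has expected squared norm $1/k_0$. Some realization therefore gives a subset $U'$ to which Proposition~\ref{prop:away} applies. \qed

\subsection{Proof of the statistical bounds}

We work under Assumption~\ref{ass:heavy}, with constants depending only on the law of $W$. This proves Theorem~\ref{thm:heavy}, and the Gaussian statements are the case $W=1$.

\paragraph{Proof of Proposition~\ref{prop:iso}.} By affine invariance we may assume that $\mu=0$ and $\Sigma=I_d$. Applying \eqref{eq:admissible} to $A$ and to its complement gives $|P_N(A)-P_{m,S}(A)|\leq\alpha$. Hence $|P_{m,S}(A)-P_{0,I_d}(A)|\leq2\alpha$ for all $A\in\cA$ and $(m,S)\in\cF$.

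Let $H$ be the cdf of a coordinate of $WG$, and let $q=H^{-1}(3/4)>0$. The density $s\mapsto\bE[W^{-1}\varphi(s/W)]$ of $H$ is continuous and positive, so $H^{-1}$ is Lipschitz on $[0.4,0.8]$. For a unit vector $v$, consider the two half-spaces defined by the median and the upper quartile of the projection of $P_{m,S}$ on $v$. They give
\[
|H(\inr{m,v})-1/2|\leq2\alpha,\qquad\big|H\big(\inr{m,v}+q\norm{S^{1/2}v}_2\big)-3/4\big|\leq2\alpha .
\]
It follows that $|\inr{m,v}|\leq C\alpha$ and $|\norm{S^{1/2}v}_2-1|\leq C\alpha$. \qed

\medskip
The upper bounds all follow from one deterministic result.

\begin{Theorem}\label{thm:general}
If $(\mu,\Sigma)$ is admissible and $\alpha=\eps_1+\eps_2\leq c$, then
\[
\norm{\Sigma^{-1/2}(\hat\mu(\eps_1,\eps_2)-\mu)}_2\leq\sqrt{\frac{2\pi}3}\,(1+C\alpha)(\eps_1+2\eps_2).
\]
\end{Theorem}

\paragraph{Proof of Theorems~\ref{thm:upper} and \ref{thm:add}.} We work on the event \eqref{eq:VC} for the inliers. Under Assumption~\ref{ass:replace}, $P_N(A)\geq P_{\mu,\Sigma}(A)-\eps-\Delta$ for all $A\in\cA$. Under Assumption~\ref{ass:add}, $P_N(A)\geq(1-\eps)P_{\mu,\Sigma}(A)-\Delta$. We apply Theorem~\ref{thm:general} with $(\eps_1,\eps_2)=(0,\eps+\Delta)$ in the first case and $(\eps_1,\eps_2)=(\eps,\Delta)$ in the second. \qed

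\paragraph{Proof of Theorem~\ref{thm:general}.} Assume again that $\mu=0$ and $\Sigma=I_d$. By Proposition~\ref{prop:iso}, every $(m,S)\in\cF$ satisfies $\norm{m}_2\leq C\alpha$ and $\norm{S-I_d}_{op}\leq C\alpha\leq1/2$. The map $(m,S)\mapsto P_{m,S}$ is continuous in total variation, so $\cF$ is compact. The function $O^2$ is strongly convex and has a unique minimizer $\hat\mu$.

Let $z$ and $R\leq C\alpha$ be the center and radius of the smallest Euclidean ball containing all admissible $m$. Since $(0,I_d)\in\cF$,
\begin{equation}\label{eq:reduce}
\norm{\hat\mu}_2\leq O(\hat\mu)\leq O(z)\leq(1+C\alpha)R .
\end{equation}
It remains to bound $R$, and we may assume that $R>0$.

The center $z$ is a convex combination of finitely many admissible $m$ on the boundary of the ball. By Proposition~\ref{prop:main}, there are therefore $k\leq k_0$ unit vectors $u_i$, pairs $(z+Ru_i,S_i)\in\cF$ and weights $\lambda_i>0$ summing to one such that
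\begin{equation}\label{eq:cert}
\bE\min_{s\in\bR}\sum_{i=1}^k\lambda_i|t_{u_i}-s|\geq\sqrt{\frac3{2\pi}} .
\end{equation}

We turn this inequality into tests. For $x\in\bR^d$, let $\Lambda_i^-(x)$ be the total weight of the indices $j$ with $\inr{u_j,x}<\inr{u_i,x}$. Define $\Lambda_i^+(x)$ in the same way with $\leq$ in place of $<$. Let $\psi_i(x)$ be the average of $q\mapsto\sign(q-1/2)$ over the interval $[\Lambda_i^-(x),\Lambda_i^+(x)]$. Each $\psi_i$ is odd, takes values in $[-1,1]$ and depends only on the signs of the $\inr{u_j-u_l,x}$. Integrating $\sign(q-1/2)$ against $1$, and then against the quantile function of $\sum_i\lambda_i\delta_{\inr{u_i,x}}$, shows that for every $x$,
\begin{equation}\label{eq:psi}
\sum_i\lambda_i\psi_i(x)=0,\qquad\sum_i\lambda_i\psi_i(x)\inr{u_i,x}=\min_{s\in\bR}\sum_i\lambda_i|\inr{u_i,x}-s| .
\end{equation}

The level sets $\{x:\psi_i(x-z)>s\}$ belong to $\cA$. Integrating \eqref{eq:admissible} over $s\in[-1,1]$ gives
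\[
\int\big(1+\psi_i(x-z)\big)\,dP_N(x)\geq(1-\eps_1)(1+\theta_i)-2\eps_2,\qquad\mbox{where }\theta_i=\bE\psi_i(Ru_i+WS_i^{1/2}G).
\]
Averaging over $i$ with the weights $\lambda_i$ and using the first identity in \eqref{eq:psi}, we obtain
\begin{equation}\label{eq:theta_up}
\sum_i\lambda_i\theta_i\leq\frac{\eps_1+2\eps_2}{1-\eps_1}.
\end{equation}

We now bound $\theta_i$ from below. The function $\psi_i$ depends only on the projection on the span of $u_1,\ldots,u_k$, which has dimension at most $k_0$. On this subspace, let $p_i$ be the density of the projection of $\cN(0,S_i)$ and let $p$ be the standard Gaussian density. The covariance of $p_i$ is within $C\alpha$ of the identity and the dimension is bounded. Hence, for all $s\geq0$,
\[
\norm{p_i(\cdot-su_i)-p_i+s\,\partial_{u_i}p_i}_{L_1}\leq Cs^2,\qquad\norm{\partial_{u_i}p_i-\partial_{u_i}p}_{L_1}\leq C\alpha .
\]
Since $\psi_i$ is odd and $p_i$ is even, $\int\psi_ip_i=0$. Also $-\partial_{u_i}p(x)=\inr{u_i,x}p(x)$. Therefore
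\[
\bE\psi_i(su_i+S_i^{1/2}G)\geq s\,\bE[\psi_i(G)t_{u_i}]-C(\alpha s+s^2).
\]
The function $\psi_i$ is invariant under positive dilations, so we may apply this conditionally on $W$ with $s=R/W$. Using $\bE W^{-1}=1$, $R\leq C\alpha$, \eqref{eq:psi} and \eqref{eq:cert}, we get
\[
\sum_i\lambda_i\theta_i\geq R\left(\sqrt{\frac3{2\pi}}-C\alpha\right).
\]
Combining this with \eqref{eq:theta_up} and \eqref{eq:reduce} completes the proof. \qed

\paragraph{Proof of Theorem~\ref{thm:lower}.} Let $u_1,u_2,u_3$ be unit vectors with sum zero, and let $P_i$ be the law of $Ru_i+WG$. We construct a law $Q$ such that
\begin{equation}\label{eq:TV}
d_{TV}(Q,P_i)\leq\frac R\kappa+\frac{R^2}4\,\bE W^{-2},\qquad i=1,2,3 .
\end{equation}
It suffices to treat $W=1$ for every $R>0$. The general case follows by scaling and mixing over $W$.

Let $p_i$ be the density of $P_i$ and let $p^*$ be the pointwise median of $p_1,p_2,p_3$. We have $\sum_i|p_i-p^*|=\frac12\sum_{i<j}|p_i-p_j|$. By symmetry,
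\[
\norm{p_i-p^*}_{L_1}=d_{TV}(P_1,P_2)=2\Phi(\sqrt3R/2)-1\leq\frac{2R}\kappa .
\]
Moreover $\int p^*=e^{-R^2/2}\,\bE e^{Rh_0}$, where $h_0$ is the median of $t_{u_1},t_{u_2},t_{u_3}$. The function $h_0$ is odd and $1$-Lipschitz. Jensen's inequality and Gaussian concentration \cite{BLM} give $1\leq\bE e^{Rh_0}\leq e^{R^2/2}$, so $1-R^2/2\leq\int p^*\leq1$. The law $Q$ with density $p^*/\int p^*$ thus satisfies \eqref{eq:TV}.

Put $\eps'=\eps-\sqrt{2/N}$ and $R=\kappa\eps'-\frac14\kappa^3(\eps')^2\,\bE W^{-2}$. If $R\leq0$, the claimed bound is nonpositive for $C$ large enough and there is nothing to prove. Otherwise \eqref{eq:TV} gives $d_{TV}(Q,P_i)\leq\eps'$. By a maximal coupling, an adversary can turn a sample from $P_i$ into a sample from $Q$, changing each point independently with probability at most $\eps'$. By Hoeffding's inequality, this takes more than $\eps N$ changes with probability at most $e^{-4}$. In that event the adversary leaves the data unchanged.

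Every point of $\bR^d$ is at distance at least $R$ from one of the $Ru_i$. Under $Q^{\otimes N}$, one of the three events $\{\norm{\tilde\mu-Ru_i}_2\geq R\}$ therefore has probability at least $1/3$. For $\mu=Ru_i$ and the adversary above, this event has probability at least $1/3-e^{-4}>0.3$. Finally, $R\geq\kappa\eps-C(\eps^2+N^{-1/2})$. \qed

\end{document}
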